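\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Om}{\Omega}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\IG}{\mathcal I_{P\subseteq G}}
\newcommand{\DG}{D_{P\subseteq G}}

\begin{document}

\title[$K$-theory of semigroup crossed products]{On the $K$-theory of semigroup crossed products: a proof without descent to compact subgroups}
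\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a locally compact group acts on a totally disconnected
space and permutes a regular basis of its compact open sets. Under
Baum-Connes hypotheses, Cuntz, Echterhoff and Li computed the
$K$-theory of the associated crossed products, and deduced a formula
for crossed products by semigroups. We give a short proof of their
theorem from the formal properties of equivariant $KK$-theory. It uses
neither the going-down principle, nor localization of the Kasparov
category, nor the universal coefficient theorem. Under the strong
Baum-Connes conjecture it gives an equivariant $KK$-equivalence, with
no bootstrap condition on the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

A subsemigroup $P$ of a group $G$ acts on $\ell^2(P)$ by isometries.
Combining these with an action $\alpha$ of $G$ on a C*-algebra $A$, one
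obtains the reduced crossed product $A\rtimes_{\alpha,r}P$. For
$\NN\subseteq\ZZ$ this is the Toeplitz algebra of Pimsner and
Voiculescu \cite{PV}, which has the same $K$-theory as $A$.

Cuntz, Echterhoff and Li \cite{CEL1,CEL2} extended this computation to
a large class of semigroups by means of a theorem on group actions. Let
a locally compact group $G$ act on a totally disconnected space $\Om$
with an invariant regular basis $\{V_i:i\in I\}$ (Definition
\ref{def-regular}). The projections $1_{V_i}$ define a class
$x\in KK^G(C_0(I),C_0(\Om))$. The main result of \cite{CEL2} (Theorem
3.12 and Corollary 3.14 there) says that $x$ induces an isomorphism
\begin{equation}\label{eq-main}
\bigoplus_{[i]\in G\backslash I}K_*(A\rtimes_{\alpha,r}G_i)\cong
K_*\big((A\otimes C_0(\Om))\rtimes_rG\big)
\end{equation}
if the Baum-Connes conjecture holds for the $G$-algebras
$A\otimes C_0(I)$ and $A\otimes C_0(\Om)$. Here $G_i$ is the stabilizer
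of $i$. They also obtain a $KK$-equivalence from the strong Baum-Connes
conjecture, provided that $G$ has no non-trivial compact subgroups or
that $A\rtimes H$ is in the bootstrap class for all compact subgroups
$H$ of the $G_i$. Their formula for $K_*(A\rtimes_{\alpha,r}P)$
\cite[Theorem 4.7]{CEL2} follows by passing to a full corner.

The proof in \cite{CEL2} rests on descent to compact subgroups, also
called the going-down principle \cite{CEO,ENO}. This reduces
\eqref{eq-main} to compact groups, which are treated by finite
dimensional approximation and a calculus of $KK$-classes attached to
integer matrices. The $KK$-equivalence requires in addition a second
form of the principle, from the localization theory of Meyer and Nest
\cite{MN}, and the universal coefficient theorem. The account in
\cite[\S 3.5]{CELY} and Li's extension to partial actions \cite{Li22}
also use the going-down principle. The extensions to inverse semigroups
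by Miller \cite{Mil} and by Li and Miller \cite{LM} use spectral
sequences built on localization theory.

We shall do without these tools. The starting point is that the
argument for compact groups needs only the finiteness of their orbits
in $I$. We prove two elementary statements.
\begin{itemize}
\item[(F)] The class $x$ is invertible over every closed subgroup with
finite orbits in $I$.
\item[(O)] Every proper $G$-space is locally induced from {\em open}
subgroups with finite orbits in $I$.
\end{itemize}
Induction from an open subgroup is just a direct sum over cosets. So
(F) and (O), glued by a partition of unity, give
\begin{equation}\label{eq-proper}
KK^G_*\big(B,A\otimes C_0(I)\big)\cong KK^G_*\big(B,A\otimes C_0(\Om)\big)
\quad\text{for all proper }B.
\end{equation}
Both halves of the theorem can be read off from this. For commutative
$B$ it is the isomorphism on the topological side of the Baum-Connes
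conjecture. Under the strong conjecture every $B$ is equivalent to a
proper algebra, so $x$ is invertible in $KK^G$. In particular the extra
hypotheses for the $KK$-equivalence are unnecessary.

The deep step in the going-down principle for locally compact groups is
the passage from almost connected groups to their maximal compact
subgroups. It depends on the structure theory of these groups and on
Kasparov's Dirac element \cite{Kas}. That step has no counterpart here,
because (F) already applies to the open subgroups in (O). For discrete
$G$ our gluing argument is a variant of the usual proof of the
going-down principle. The saving in that case is that one argument
gives both halves of the theorem, without localization theory or the
universal coefficient theorem.

Several ingredients are borrowed. The class $x$ and the use of finite
subfamilies and unitriangular matrices come from \cite{CEL1,CEL2}.
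Inverting a $KK$-class by splitting it into the identity and a nilpotent
part is as in \cite[\S 3]{Li22}. Mayer-Vietoris arguments combined with
compression to open subgroups appear in \cite{GHT,CE,CEO}, and the
homotopy in Lemma \ref{lem-glue} adapts a classical use of partitions
of unity, cf.\ \cite[\S 4]{Seg}. Testing a morphism against proper
algebras is the point of view of \cite{MN}, whose general theory would
also lead from (F) to \eqref{eq-proper}.

Definitions and the three facts we quote from $KK$-theory are collected
in \S\ref{sec-prel}. The theorem on group actions is proved in
\S\ref{sec-K}, and the formula for semigroups in \S\ref{sec-semi}.

\section{Preliminaries on regular bases and $KK$-theory}\label{sec-prel}

Throughout, $G$ is a second countable locally compact group,
$G$-algebras are separable, tensor products of C*-algebras are minimal,
and spaces are locally compact and Hausdorff. We fix a second countable
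totally disconnected $G$-space $\Om$ and put $D=C_0(\Om)$.

\begin{definition}\label{def-regular}
A family $\cV=\{V_i:i\in I\}$ of distinct non-empty compact open
subsets of $\Om$ is a {\em regular basis} if
\begin{itemize}
\item[(R1)] each $V_i\cap V_j$ is empty or belongs to $\cV$;
\item[(R2)] the projections $e_i=1_{V_i}$ span a dense subspace of $D$;
\item[(R3)] $\cV$ is {\em independent}: no member is a finite union of
other members.
\end{itemize}
\end{definition}

In place of (R2), \cite[Definition 2.9]{CEL2} asks that all compact open
sets arise from $\cV$ by finite unions, intersections and differences.
This implies (R2): by (R1) the span of the $e_i$ is an algebra, so it
contains the characteristic functions of all sets which arise in this
way.

Fix a $G$-invariant regular basis. Write $gV_i=V_{gi}$, and write
$i\leq j$ if $V_i\subseteq V_j$. Since $\|e_i-e_j\|=1$ for $i\neq j$,
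the set $I$ is countable and the stabilizers $G_i$ are open. Thus $G$
acts continuously on the discrete space $I$. Independence is used only
to produce the following points, which are the familiar principal
characters of a semilattice.

\begin{lemma}\label{lem-points}
For each $i\in I$ there is a unique $\omega_i\in\Om$ such that, for all
$j\in I$, we have $\omega_i\in V_j$ if and only if $i\leq j$. Moreover
$g\omega_i=\omega_{gi}$ for $g\in G$.
\end{lemma}

\begin{proof}
The open sets $V_i\cap V_j$ with $i\not\leq j$ are empty or are members
of $\cV$ other than $V_i$. By compactness and (R3) they do not cover
$V_i$, and any point of $V_i$ which they miss will do. It is unique
because the $e_j$ separate points, and uniqueness gives equivariance.
\end{proof}

We use the Kasparov product and the descent functor $j_G$ for reduced
crossed products \cite{Kas}. An equivariant Hilbert module with a left
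action by compact operators defines a $KK^G$-class, with operator $0$,
and such classes are multiplied by taking interior tensor products. We
also need the following standard facts, in which $C$ is any $G$-algebra.
All three are natural with respect to Kasparov products in $C$.

\begin{itemize}
\item[(K1)] {\em Exactness} \cite[\S 2.3]{MN}. An extension of
$G$-algebras with an equivariant completely positive contractive section
induces a six term exact sequence for $KK_*^G(\,\cdot\,,C)$.
\smallskip

\item[(K2)] {\em The Milnor sequence} \cite[\S 2.4]{MN}. Let
$B_1\subseteq B_2\subseteq\cdots$ be invariant C*-subalgebras of $B$.
Suppose there are equivariant completely positive contractions
$r_n:B\to B_n$ with $r_n(b)\to b$ for all $b\in B$. Then restriction to
the $B_n$ gives an exact sequence
$$0\to{\varprojlim}^1KK^G_{*+1}(B_n,C)\to KK^G_*(B,C)\to
\varprojlim KK^G_*(B_n,C)\to0.$$

\item[(K3)] {\em Compression} \cite[Proposition 5.14]{CE}. Let
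$L\subseteq G$ be an open subgroup and suppose that
$B=\bigoplus_{gL\in G/L}gB_0$ for an $L$-invariant ideal $B_0$. Then
restriction is an isomorphism $KK_*^G(B,C)\cong KK_*^L(B_0,C)$.
\end{itemize}

None of these involves proper actions or the Baum-Connes conjecture.
One gets (K2) by applying (K1) and countable additivity to the mapping
telescope, and the inverse in (K3) sends a cycle to the direct sum of
its translates.

\section{$K$-theory for actions with an invariant regular basis}\label{sec-K}

Let $G$ act on the Hilbert $D$-module $\bigoplus_{i\in I}e_iD$ by
$(g\xi)_{gi}=g(\xi_i)$. The algebra $C_0(I)$ acts on it diagonally, by
compact operators. This defines a class
$$x\in KK^G(C_0(I),D).$$
It is the class of \cite[Notation 3.4]{CEL2}, since the module
$\ell^2(I)\otimes D$ used there differs from ours by a summand on which
$C_0(I)$ acts as zero. We begin with statement (F).

\begin{proposition}\label{prop-finite}
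If a closed subgroup $L\subseteq G$ has finite orbits in $I$, then $x$
is invertible in $KK^L(C_0(I),D)$.
\end{proposition}

\begin{proof}
Consider a finite $L$-invariant set $J\subseteq I$ such that
$\{e_j:j\in J\}\cup\{0\}$ is closed under products. These projections
span a C*-algebra $D_J$, and the module $\bigoplus_{j\in J}e_jD_J$
defines $x_J\in KK^L(C(J),D_J)$. Evaluation at the points $\omega_i$,
$i\in J$, is an $L$-equivariant $*$-homomorphism
$$\chi_J:D\to C(J),\qquad \chi_J(e_j)=\sum_{i\in J,\;i\leq j}\delta_i.$$
This formula is unitriangular for $j\in J$, so $\chi_J$ restricts to an
isomorphism $D_J\cong C(J)$. Under this isomorphism the module of $x_J$
has as a basis the pairs $(j,i)$ in $J$ with $j\geq i$. The algebra
$C(J)$ acts on the left through $j$ and on the right through $i$, and
$L$ permutes the pairs. Hence $x_J$ becomes $1+\nu$, where $\nu$ is
given by the pairs with $j>i$. The module of $\nu^k$ has as a basis the
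chains $j_0>\dots>j_k$ in $J$. So $\nu$ is nilpotent and $x_J$ is
invertible.

Since the orbits are finite, and finitely many commuting projections
have only finitely many products, $I$ is an increasing union of such
sets $J_n$. The subalgebras $C(J_n)\subseteq C_0(I)$ and
$D_{J_n}\subseteq D$ have dense unions. They are also equivariant
retracts, by restriction of functions and by
$(\chi_{J_n}|_{D_{J_n}})^{-1}\circ\chi_{J_n}$, respectively. Thus (K2)
applies to the group $L$. The retractions make the connecting maps of
the inverse systems surjective, so the $\varprojlim^1$ terms vanish. For
every $L$-algebra $C$ we get
\begin{align*}
KK^L(D,C)&\cong\varprojlim KK^L(D_{J_n},C)\\
&\cong\varprojlim KK^L(C(J_n),C)\cong KK^L(C_0(I),C).
\end{align*}
The middle map is given by the $x_{J_n}$. These classes are compatible
with each other and with $x$ under the inclusions, because
$e_jD_J\otimes_{D_J}D'=e_jD'$ for every C*-subalgebra $D'\supseteq D_J$
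of $D$. So the composite is multiplication by $x$, and $x$ is invertible
by the Yoneda lemma.
\end{proof}

Next we prove (O). A $G$-space $Z$ is {\em proper} if the set
$\{g\in G:gN\cap N\neq\emptyset\}$ is compact for each compact
$N\subseteq Z$.

\begin{lemma}\label{lem-slice}
Every point $z$ of a proper $G$-space has an invariant open neighborhood
$W$ with a continuous $G$-map $W\to G/L$, where $L$ is an open subgroup
with finite orbits in $I$.
\end{lemma}

\begin{proof}
The identity component $G^\circ$ acts trivially on $I$. By van Dantzig's
theorem \cite[Theorem 7.7]{HR}, the totally disconnected group
$G/G^\circ$ has a compact open subgroup. Its preimage $K\subseteq G$ is
open and has finite orbits in $I$. The stabilizer $G_z$ is compact, so
$G_zK/K$ is a finite subset of $G/K$. Let $L$ be the stabilizer of this
subset. Then $L$ is open and contains $G_z$. It has finite orbits in
$I$, because $L\cap K$ has finite index in $L$.

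As $N$ runs through the compact neighborhoods of $z$, the compact sets
$\{g:gN\cap N\neq\emptyset\}$ decrease to $G_z$. So one of them lies in
$L$. If $O$ is the interior of the corresponding $N$, then
$go\mapsto gL$ ($g\in G$, $o\in O$) is a well defined, locally constant
$G$-map on $W=GO$.
\end{proof}

Now fix a $G$-algebra $A$ with action $\alpha$, and put
$x_A=[\id_A]\otimes_\CC x$. Call a $G$-algebra $B$ {\em good} if
$$\cdot\otimes x_A:KK_*^G(B,A\otimes C_0(I))\to KK_*^G(B,A\otimes D)$$
is bijective in both degrees. This depends only on the
$KK^G$-equivalence class of $B$, and $B$ is good if and only if its
suspension is.

\begin{lemma}\label{lem-glue}
Let $B_0,B_1$ be invariant ideals of a $G$-algebra $B$. Suppose that
$B$ has an invariant central multiplier $0\leq h\leq1$ with
$hB\subseteq B_0$ and $(1-h)B\subseteq B_1$. If $B_0$, $B_1$ and
$B_0\cap B_1$ are good, then so is $B$.
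\end{lemma}

\begin{proof}
Let $M=\{m\in C([0,1],B):m(0)\in B_0,\ m(1)\in B_1\}$. The formula
$$\Phi_s(f\otimes b)(t)=f\big((1-s)t+sh\big)\,b\qquad(s,t\in[0,1])$$
defines a homotopy of equivariant endomorphisms of $C[0,1]\otimes B$,
from the identity to a retraction onto the constant functions. For
$k=0,1$ the multiplier $h$ acts as the scalar $k$ on $B/B_k$, so
$\Phi_s(m)(k)\equiv m(k)$ modulo $B_k$. Hence the homotopy preserves
$M$. The constant functions in $M$ form $B_0\cap B_1$, so $M$ is good.
In the extension
$$0\to C_0((0,1),B)\to M\to B_0\oplus B_1\to0,$$
linear interpolation is an equivariant completely positive contractive
section. By (K1) and the five lemma, the suspension of $B$ is good.
\end{proof}

A $G$-algebra $B$ is {\em proper} if, for some proper $G$-space $Z$,
there is a nondegenerate equivariant $*$-homomorphism from $C_0(Z)$ to
the center of the multiplier algebra of $B$.

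\begin{proposition}\label{prop-proper}
Every proper $G$-algebra $B$ is good.
\end{proposition}

\begin{proof}
The orbit space $Y=G\backslash Z$ is locally compact and Hausdorff. We
regard functions on $Y$ as invariant functions on $Z$. For
$0\leq f\in C_c(Y)$ put $U_f=\{z\in Z:f(z)>0\}$, and let
$B_f=C_0(U_f)B$ be the corresponding invariant ideal.

Call $f$ {\em small} if $U_f$ lies in a set $W$ as in Lemma
\ref{lem-slice}. In this case the fibers of $U_f\to G/L$ decompose $B_f$
into a direct sum as in (K3). Since $x_A$ is invertible over $L$ by
Proposition \ref{prop-finite}, the algebra $B_f$ is good.

By a partition of unity, every $f\geq0$ in $C_c(Y)$ is a finite sum of
small functions. We show that $B_f$ is good by induction on the number
of summands. Write $f=u+v$, where $v$ is small and $B_u$ is good. As
$uv$ is small too, both $B_v$ and $B_u\cap B_v=B_{uv}$ are good. Now
apply Lemma \ref{lem-glue} to $B_f$, with the multiplier
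$h=u/f\in C_b(U_f)$.

Finally, since $B$ is separable, there is an increasing sequence
$0\leq f_n\leq1$ in $C_c(Y)$ with $f_nb\to b$ for all $b\in B$. The maps
$r_n:B\to B_{f_n}$, $r_n(b)=f_nb$, are as required in (K2). So $B$ is
good by the five lemma.
\end{proof}

The Baum-Connes conjecture for a $G$-algebra $C$ asserts that the
assembly map
$$K_*^{\mathrm{top}}(G;C)=\varinjlim_Z KK_*^G(C_0(Z),C)\longrightarrow
K_*(C\rtimes_rG)$$
is bijective, where $Z$ runs through the $G$-compact subspaces of a
universal proper $G$-space \cite{BCH}. As in \cite{CEL2}, the
{\em strong Baum-Connes conjecture} for $G$ means that $\CC$ is
$KK^G$-equivalent to a proper $G$-algebra. It holds for all
a-$T$-menable groups \cite{HK}. We can now prove the main theorem.

\begin{theorem}\label{thm-main}
Let $\{V_i:i\in I\}$ be a $G$-invariant regular basis for $\Om$, and let
$A$ be a $G$-algebra.
\begin{enumerate}
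\item If the Baum-Connes conjecture holds for the $G$-algebras
$A\otimes C_0(I)$ and $A\otimes C_0(\Om)$, then $j_G(x_A)$ induces an
isomorphism
$$K_*\big((A\otimes C_0(I))\rtimes_rG\big)\cong
K_*\big((A\otimes C_0(\Om))\rtimes_rG\big).$$
\item If the strong Baum-Connes conjecture holds for $G$, then $x_A$ is
a $KK^G$-equivalence, and hence $j_G(x_A)$ is a $KK$-equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The algebras $C_0(Z)$ above are good by Proposition
\ref{prop-proper}, so $x_A$ induces an isomorphism on
$K_*^{\mathrm{top}}$. The assembly maps intertwine it with
multiplication by $j_G(x_A)$, because descent respects Kasparov
products.

(2) Let $\mathcal A$ be proper and $KK^G$-equivalent to $\CC$. Any
$G$-algebra $B$ is $KK^G$-equivalent to the proper algebra
$\mathcal A\otimes B$, and is therefore good. By the Yoneda lemma, $x_A$
is invertible.
\end{proof}

\begin{corollary}\label{cor-main}
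Under the hypothesis of Theorem \ref{thm-main}(1) there is an
isomorphism
$$\bigoplus_{[i]\in G\backslash I}K_*(A\rtimes_{\alpha,r}G_i)\cong
K_*\big((A\otimes C_0(\Om))\rtimes_rG\big).$$
On the summand for $i$ it is induced by the $*$-homomorphism sending
$f\in C_c(G_i,A)$ to $f\otimes e_i$, extended by zero to $G$. Under the
hypothesis of Theorem \ref{thm-main}(2) it comes from a
$KK$-equivalence.
\end{corollary}

\begin{proof}
The algebra $(A\otimes C_0(I))\rtimes_rG$ is the direct sum, over the
orbits, of the algebras $(A\otimes C_0(G/G_i))\rtimes_rG$. Since $G_i$
is open, $f\mapsto f\otimes\delta_i$ identifies $A\rtimes_{\alpha,r}G_i$
with the full corner of this summand cut out by $1\otimes\delta_i$; this
is Green's imprimitivity theorem for an open subgroup \cite{Green,QS}.
The sum of these inclusions is thus a $KK$-equivalence, which we compose
with $j_G(x_A)$.

To identify the composite, put $Q=(A\otimes D)\rtimes_rG$. The module of
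$j_G(x_A)$ is $\bigoplus_{k\in I}(1\otimes e_k)Q$. The element
$f\otimes\delta_i$ acts on its $i$th summand as left multiplication by
$f\otimes e_i$, and as zero on the others.
\end{proof}

\section{$K$-theory of crossed products by semigroups}\label{sec-semi}

Let now $G$ be a countable discrete group and $P\subseteq G$ a
subsemigroup containing the unit $1$. Let $\IG$ be the family of
non-empty sets of the form
$$g_1P\cap\dots\cap g_nP\qquad(n\geq1,\ g_1,\dots,g_n\in G).$$
These are the non-empty {\em constructible right $P$-ideals} in $G$ of
\cite[Definition 4.1]{CEL2}. Their characteristic functions $E_X$
generate a translation invariant C*-algebra
$\DG\subseteq\ell^\infty(G)$. We write $G_X=\{g\in G:gX=X\}$.

Let $\alpha:G\to\Aut(A)$ be an action on a separable C*-algebra, which
we represent faithfully and nondegenerately on a Hilbert space $\cH$.
The crossed product $Q=(A\otimes\DG)\rtimes_rG$ acts on
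$\cH\otimes\ell^2(G)$ by
$$(a\otimes d)(\xi\otimes\epsilon_g)=d(g)\,\alpha_g^{-1}(a)\xi\otimes\epsilon_g,
\qquad u_s(\xi\otimes\epsilon_g)=\xi\otimes\epsilon_{sg}.$$
This is the regular representation induced from
$a\otimes d\mapsto d(1)a$. It is faithful because the $G$-translates of
the latter representation are jointly faithful.

Put $q=1\otimes E_P$. The reduced semigroup crossed product
$A\rtimes_{\alpha,r}P$ is by definition the C*-algebra on
$\cH\otimes\ell^2(P)$ generated by the operators
$$(a\otimes1)u_pq=(a\otimes E_{pP})u_p\qquad(a\in A,\ p\in P).$$
Thus
\begin{equation}\label{eq-corner}
A\rtimes_{\alpha,r}P\subseteq qQq.
\end{equation}

\begin{definition}[{\cite[Definition 4.5]{CEL2}}]
The {\em weak Toeplitz condition} for $P\subseteq G$ is that
\eqref{eq-corner} is an equality for all $(A,\alpha)$. The
{\em $K$-theoretic Toeplitz condition} is that \eqref{eq-corner} induces
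an isomorphism in $K$-theory for all $(A,\alpha)$.
\end{definition}

Both follow from the {\em Toeplitz condition} of \cite{Li-nuc}, which
asks that each non-zero compression to $\ell^2(P)$ of a left translation
of $\ell^2(G)$ be a product of the isometries coming from $P$ and their
adjoints; see \cite[\S\S 3--4]{Li-nuc}.

\begin{theorem}\label{thm-semi}
Suppose that $\IG$ is independent.
\begin{enumerate}
\item If the $K$-theoretic Toeplitz condition holds, and the Baum-Connes
conjecture holds for the $G$-algebras $A\otimes C_0(\IG)$ and
$A\otimes\DG$, then there is a canonical isomorphism
$$\bigoplus_{[X]\in G\backslash\IG}K_*(A\rtimes_{\alpha,r}G_X)\cong
K_*(A\rtimes_{\alpha,r}P).$$
\item If the weak Toeplitz condition and the strong Baum-Connes
conjecture hold, then this isomorphism comes from a $KK$-equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
The space $\Om=\Spec(\DG)$ is second countable and totally disconnected,
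since $\DG$ is generated by countably many projections. Let
$V_X\subseteq\Om$ be the support of $E_X$. The family $\{V_X:X\in\IG\}$
is invariant, and it satisfies (R1) and (R2) because
$E_XE_{X'}=E_{X\cap X'}$. Evaluation at the points of $G$ defines a map
$G\to\Om$ under which $V_X$ has preimage $X$. So $V_X=\bigcup_kV_{X_k}$
implies $X=\bigcup_kX_k$, which gives (R3). Hence Corollary
\ref{cor-main} applies to $Q$.

The ideal $\overline{QqQ}$ contains $A\otimes E_{gP}$ for all $g\in G$,
and therefore $A\otimes E_X$ for all $X\in\IG$. So $qQq$ is a full
corner, and its inclusion into $Q$ is a $KK$-equivalence. Both
assertions now follow from the respective hypotheses on
\eqref{eq-corner}.
\end{proof}

\begin{remark}
Theorem \ref{thm-main} and Corollary \ref{cor-main} contain Theorem 3.12
and Corollary 3.14 of \cite{CEL2}, and Theorem \ref{thm-semi} contains
Theorem 4.7 and the $KK$-equivalence of Remark 4.8 there. In each case
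the $KK$-equivalence holds for every separable $A$, whatever the compact
subgroups of $G$ may be.
\end{remark}

\end{document}
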